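\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Bl}{\mathrm{Bl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\bH}{\mathbf H}
\newcommand{\mc}{\mathcal}
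\newcommand{\lra}{\longrightarrow}

\title[Rational quartics, quintics and sextics on $V_{22}$]{Hilbert schemes of rational quartics, quintics and sextics on $V_{22}$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chung and Lee's description of the Hilbert schemes of rational curves of degrees $4$, $5$ and $6$ on a general prime Fano threefold of degree $22$. The main ingredient is an inequality on a K3 hyperplane section, which provides every curve with a monad. The proof applies to the entire Hilbert scheme and so also shows that it is connected.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a general complex prime Fano threefold of degree $22$, and let $H=-K_X$. Such a threefold lies in $\Gr(3,7)$ by work of Mukai \cite{Muk92}. It is also encoded by a net of quadrics $q\colon B^\vee\to S^2A^\vee$, where $\dim A=4$ and $\dim B=3$; see \cite{Sch01}. We write $\Delta_X\subset\PP(B^\vee)$ for the discriminant of the net and
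\[
\bH_d(X)\coloneqq\operatorname{Hilb}_{dt+1}(X)
\]
for the Hilbert scheme of \emph{all} closed subschemes with Hilbert polynomial $dt+1$.

For $d=1,2,3$ these schemes are $\Delta_X$, $\PP^2$ and $\PP^3$; see \cite{Sch01,AF06,KPS18,KS04}. Chung and Kim \cite{CK26} studied $d=4$ birationally, by means of a Sarkisov link. Chung and Lee \cite{CL26} then settled $d=4,5,6$. Our aim is a simpler proof of their main result, \cite[Theorem 1.1]{CL26}.

\begin{theorem}[Propositions \ref{prop-4}, \ref{prop-5} and \ref{prop-6}]\label{thm-main}
For $X$ as above, the following hold.
\begin{enumerate}
\item $\bH_4(X)\cong\Gr(2,A)\cong\Gr(2,4)$.
\item $\bH_5(X)\cong\Gr_{\PP^2}(3,\mc R_5)$ for a rank-four vector bundle $\mc R_5$ on $\PP^2\cong\bH_2(X)$.
\item $\bH_6(X)\cong\Bl_{\Gamma_X}N$. Here $N=\mathbf K_3(3,2)$ is the moduli space of stable representations of the three-arrow Kronecker quiver with dimension vector $(3,2)$, and the center $\Gamma_X$ is isomorphic to the smooth plane quartic $\Delta_X\cong\bH_1(X)$.
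\end{enumerate}
In each case a general point of $\bH_d(X)$ is a smooth rational curve.
\end{theorem}

In \cite{CL26}, the isomorphisms are established for a connected component of the Hilbert scheme whose general point is a smooth rational curve. Theorem \ref{thm-main} contains that statement, and shows that there is no other component.

Both proofs use the exceptional bundles $E,K,U$ of Kuznetsov and Faenzi \cite{Kuz97,Fae07}, and a projective scheme $G_d$ parametrizing complexes
\begin{equation}\label{eq-shape}
E^{\oplus(d-2)}\lra K^{\oplus(d-3)}\lra U^{\oplus(d-4)}.
\end{equation}
Chung and Lee construct a morphism $G_d\to\bH_d(X)$, so they must prove that every such complex produces a curve. For $d=6$ this takes a pointwise analysis of the second map, and then a proof that its kernel, of rank nine, is slope-stable. The stability proof relies on the monads of instanton bundles from \cite{Fae14}. Tangent space computations complete their argument.

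We construct the morphism in the other direction. An inequality on a K3 section of $X$ (Lemma \ref{lem-K3}) yields three vanishings for an arbitrary curve (Proposition \ref{prop-vanish}). These turn the Beilinson spectral sequence into a monad \eqref{eq-shape} and make its Kronecker representation stable. A monad determines its curve, so we get a closed immersion $\bH_d(X)\hookrightarrow G_d$. As $G_d$ is integral of dimension $d$, a single smooth rational curve forces equality. Thus we need neither the analysis of the kernel bundles, nor instantons, nor the groups $\Ext^i(I_C,I_C)$. The center $\Gamma_X$ is identified by repeated use of one lemma on degeneracy loci, with no computation of its normal spaces.

The spaces $G_d$, the rank conditions in Lemma \ref{lem-net}, and the correspondence between points of $\Gamma_X$ and of $\Delta_X$ are due to Chung and Lee. They also apply the Beilinson spectral sequence to a general smooth curve. Describing a moduli space through that spectral sequence is a classical method \cite{DLP85}, which Sanna \cite{San14} used for curves on the quintic del Pezzo threefold. The K3 argument is in the style of Mukai and Lazarsfeld \cite{Muk87,Laz86}. Vanishings related to the first two of ours are quoted in \cite{CL26} from \cite[Lemmas 3.1 and 3.2]{BF14}. No result of \cite{CL26} is used below. We do not revisit its results on bisecant conics, the Torelli problem or Donaldson--Thomas invariants.

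\subsection{Organization of the paper}
Section \ref{sec-prelim} states the results that we quote and defines $G_d$. Section \ref{sec-monad} contains the part of the proof common to the three degrees. Sections \ref{sec-4}, \ref{sec-5} and \ref{sec-6} finish the proof for $d=4$, $5$ and $6$.

\section{Preliminaries}\label{sec-prelim}

Schemes are of finite type over $\C$. Projective spaces and Grassmannians parametrize subspaces. We have $\Pic(X)=\Z H$ and $H^3=22$, and $H$ is very ample.

\subsection{Exceptional bundles}
Let $U$ and $Q$ be the tautological subbundle and quotient bundle on $X\subset\Gr(3,7)$. They have ranks $3$ and $4$, and $c_1(U)=c_1(Q^\vee)=-H$.

\begin{theorem}[{\cite{Kuz97}, \cite[Sections 6--7]{Fae07}, \cite[Section 2]{AF06}}]\label{thm-bundles}
There are vector bundles $E$ and $K$ on $X$, of ranks $2$ and $5$, with $c_1(E)=-H$ and $c_1(K)=-2H$, such that the following hold.
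\begin{enumerate}
\item $(E,K,U,\OO_X)$ and $(E,U,Q^\vee,\OO_X)$ are exceptional collections. In particular,
\[
\Hom(K,E)=\Hom(U,K)=H^0(K)=H^0(Q^\vee)=0.
\]
\item $\Hom(E,K)=A$, $\Hom(K,U)=B^\vee$ and $\Hom(E,U)=A^\vee$. Composition with $b\in B^\vee$ is the symmetric map $q_b\colon A\to A^\vee$ given by the net.
\item The diagonal of $X\times X$ has a resolution
\begin{equation}\label{eq-diag}
0\lra E\boxtimes E\lra U\boxtimes K\lra Q^\vee\boxtimes U\lra\OO_{X\times X}\lra\OO_{\mathrm{diag}}\lra0.
\end{equation}
\end{enumerate}
\end{theorem}

We also view $q_b$ as a bilinear form, and define $\mu\colon A\otimes B^\vee\to A^\vee$ by $\mu(a\otimes b)=q_b(a)$.

\subsection{Lines and conics}

\begin{proposition}[{\cite[Lemmas 3.1 and 3.2]{AF06}, \cite[Theorem 6.1]{Sch01}, \cite[Chapter 4]{IP99}}]\label{prop-lines}
The curve $\Delta_X=\{\det q_b=0\}$ is a smooth plane quartic isomorphic to $\bH_1(X)$. A morphism $b\colon K\to U$ is surjective exactly when $q_b$ is invertible. Moreover, $\bH_2(X)\cong\Gr(2,B^\vee)\cong\PP^2$, and a general point of $X$ lies on a smooth conic.
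\end{proposition}

The smoothness of $\Delta_X$ gives three rank conditions; compare \cite[Lemma 2.3]{CL26}.

\begin{lemma}\label{lem-net}
Let $0\ne b\in B^\vee$, $0\ne a\in A$ and $P\in\Gr(2,A)$. Then
\[
\rk q_b\ge3,\qquad \rk(\mu|_{a\otimes B^\vee})\ge2,\qquad \rk(\mu|_{P\otimes B^\vee})\ge3.
\]
\end{lemma}

\begin{proof}
If the first inequality fails, then $[b]$ is a singular point of $\Delta_X$. If the second fails, then $a$ lies in the kernel of a pencil of forms $q_b$, so $\Delta_X$ contains a line. If the third fails, there is $P'\in\Gr(2,A)$ with $q_b(P,P')=0$ for all $b$. Index the rows of $q_b$ by a basis adapted to $P$ and the columns by a basis adapted to $P'$. The matrix then has a zero $2\times2$ block, so $\det q_b$ is a product of two quadrics. Each conclusion contradicts the smoothness of $\Delta_X$.
\end{proof}

\subsection{Kronecker representations and the parameter spaces}
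Let $d\in\{4,5,6\}$. A Kronecker representation of dimension vector $(d-3,d-4)$ is a linear map
\[
\beta\colon V\lra V'\otimes B^\vee,\qquad \dim V=d-3,\quad \dim V'=d-4.
\]
It is \emph{stable} if $(d-4)\dim V_1<(d-3)\dim V_1'$ for every nonzero proper pair of subspaces $(V_1,V_1')$ with $\beta(V_1)\subset V_1'\otimes B^\vee$. For $d=4$ this condition is empty. For $d=5$ it says that $\beta$ is injective. For $d=6$ it says that $\beta$ is injective and
\begin{equation}\label{eq-stable}
\rk\bigl((\varphi\otimes1)\circ\beta\colon V\to B^\vee\bigr)\ge2\quad\text{for all }0\ne\varphi\in V'^\vee.
\end{equation}

Stable representations have a fine moduli space $N_d$, with a universal representation $\mc V\to\mc V'\otimes B^\vee$. That is, any family of stable representations is, up to a twist by a line bundle, the pullback of the universal one along a unique morphism. Here $N_4$ is a point, $N_5=\Gr(2,B^\vee)$, and $N_6=N$ is a smooth irreducible projective sixfold \cite{Dre88,Kin94}.

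A representation $\beta$ defines a morphism $\beta_X\colon V\otimes K\to V'\otimes U$. Applying $\Hom(E,-)$ gives a linear map $L_\beta\colon V\otimes A\to V'\otimes A^\vee$. These maps form a morphism of vector bundles on $N_d$,
\[
\mc L\colon\mc V\otimes A\lra\mc V'\otimes A^\vee.
\]

\begin{definition}
Let $G_d\subset\Gr_{N_d}(d-2,\mc V\otimes A)$ be the closed subscheme on which $\mc L$ kills the tautological subbundle.
\end{definition}

\subsection{Determinantal loci}
For a morphism $f$ of vector bundles, let $D_r(f)=D_r(f^\vee)$ be the subscheme defined by its minors of size $r+1$.

\begin{lemma}\label{lem-det}
Let $f\colon\mc F\to\mc G$ be a morphism of vector bundles on a scheme $T$, of rank at least $r$ at every point. Then the subscheme of $\Gr_T(\rk\mc F-r,\mc F)$ on which $f$ kills the tautological subbundle projects isomorphically onto $D_r(f)$.
\end{lemma}

\begin{proof}
Locally $f=\id_{\OO^r}\oplus g$ for some $g\colon\mc F_0\to\mc G_0$, and the entries of $g$ generate the ideal of $D_r(f)$. After any base change, a subbundle of rank $\rk\mc F-r$ killed by $f$ lies in $\mc F_0$, and hence equals $\mc F_0$. Finally, $f$ kills $\mc F_0$ if and only if $g=0$.
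\end{proof}

\subsection{Sheaves on a hyperplane section}
A very general $S\in|H|$ is a K3 surface with $\Pic(S)=\Z H$, by the Noether--Lefschetz theorem \cite{Moi67}. Fix such an $S$. The slope of a sheaf of rank $r>0$ with $c_1=mH$ is $m/r$, and Riemann--Roch gives
\begin{equation}\label{eq-RR}
\chi(F,F)=2r\bigl(\chi(F)-r\bigr)-22m^2
\end{equation}
for such a sheaf $F$. We use a theorem of Mukai \cite[Proposition 3.14]{Muk87}: on a K3 surface of Picard number one, a torsion-free sheaf $F$ with $\Hom(F,F)=\C$ and $\Ext^1(F,F)=0$ is Gieseker stable.

\begin{lemma}\label{lem-K3}
\leavevmode
\begin{enumerate}
\item If $G$ is a slope-semistable torsion-free sheaf on $S$ of rank $2n$ with $c_1(G)=-nH$, then $\chi(G)\le8n$.
\item The bundles $U|_S$ and $K|_S$ are slope-semistable, with $\chi(U|_S)=7$ and $\chi(K|_S)=14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Passing to torsion-free Jordan--H\"older factors, we may assume that $G$ is slope-stable. Then $G$ is simple, so $\chi(G,G)\le2$ by Serre duality. Now \eqref{eq-RR} gives $\chi(G)\le\frac{15n}{2}+\frac1{2n}\le8n$.

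(2) Let $F$ be $U$ or $K$. Since $F$ is exceptional and $\omega_X=\OO_X(-1)$, the bundle $\mc End(F)(-1)$ has cohomology only in degree $3$. Restricting $\mc End(F)$ to $S$ therefore shows that $F|_S$ is simple and $\Ext^1(F|_S,F|_S)=0$. Mukai's theorem gives the semistability, and \eqref{eq-RR} with $\chi(F|_S,F|_S)=2$ gives $\chi(F|_S)$.
\end{proof}

\section{The monad of a curve}\label{sec-monad}

\subsection{Three vanishings}
The curve in the next statement may be nonreduced, and may have embedded or isolated points.

\begin{proposition}\label{prop-vanish}
Let $C\subset X$ be a closed subscheme of dimension one and degree $d$.
\begin{enumerate}
\item If $d\le6$, then $H^1(\OO_C)=0$.
\item If $d\ge4$, then $\Hom(U,I_C)=0$.
\item If $d\ge5$, then $\Hom(K,I_C)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $S\in|H|$ very general. It contains no associated point of $C$, so $Z\coloneqq C\cap S$ has length $d$. Its ideal sheaf $I_Z\subset\OO_S$ has $\chi(I_Z)=2-d$.

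(1) Suppose that $H^1(I_Z(1))\ne0$. By Serre duality there is a nonsplit extension
\[
0\lra\OO_S(-1)\lra G\lra I_Z\lra0.
\]
A rank-one subsheaf $J\subset G$ of nonnegative slope would map isomorphically onto a subsheaf of finite colength in $I_Z$. The extension would then come from $\Ext^1(I_Z/J,\OO_S(-1))$, which is zero. So $G$ is slope-semistable, and Lemma \ref{lem-K3} gives $13+(2-d)=\chi(G)\le8$. This contradicts $d\le6$.

Hence $H^1(I_Z(1))=0$, and $H^0(\OO_X(1))\to H^0(\OO_Z(1))$ is onto. Multiplying by a linear form that vanishes nowhere on $Z$, we see that $H^0(\OO_C(t))\to H^0(\OO_Z(t))$ is onto for all $t\ge1$. Thus $H^1(\OO_C(t-1))\to H^1(\OO_C(t))$ is injective for all $t\ge1$, and Serre vanishing gives $H^1(\OO_C)=0$.

(2), (3) Let $(F,n)$ be $(U,1)$ or $(K,2)$. Then $F$ has rank $2n+1$, $c_1(F)=-nH$ and $\chi(F|_S)=7n$. Suppose that there is a nonzero morphism $F\to I_C$. We may choose $S$ so that it induces a nonzero morphism $F|_S\to I_Z$. Let $J$ be the image of the latter and $G$ its kernel.

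Since $F|_S$ is semistable of slope greater than $-1$, we have $c_1(J)=0$. So $J$ has finite colength in $I_Z$, and $\chi(J)\le2-d$. The sheaf $G$ has rank $2n$ and $c_1(G)=-nH$. It is semistable, because a subsheaf of rank $r\le2n$ and slope greater than $-\frac12$ would have slope at least
\[
-\frac12+\frac1{2r}>-\frac{n}{2n+1},
\]
and would destabilize $F|_S$. Lemma \ref{lem-K3} now gives $7n-(2-d)\le\chi(G)\le8n$, that is, $d\le n+2$.
\end{proof}

\subsection{The monad in families}
From now on $d\in\{4,5,6\}$.

\begin{proposition}\label{prop-monad}
Let $\mc C\subset T\times X$ be a flat family of subschemes with Hilbert polynomial $dt+1$. There are vector bundles $\mc W_T,\mc V_T,\mc V_T'$ on $T$, of ranks $d-2,d-3,d-4$, and a complex
\begin{equation}\label{eq-monad}
\mc W_T\boxtimes E\xrightarrow{\ \alpha_X\ }\mc V_T\boxtimes K\xrightarrow{\ \beta_X\ }\mc V_T'\boxtimes U
\end{equation}
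with $\alpha_X$ injective, $\beta_X$ surjective and middle cohomology $I_{\mc C}$. Its formation commutes with base change.
\end{proposition}

\begin{proof}
Let $\pi\colon\mc C\to T$ and $e\colon\mc C\to X$ be the projections. The terms of \eqref{eq-diag} are flat over the first factor. So its pullback to $\mc C\times X$ is a resolution of the structure sheaf of the graph of $e$.

First consider a single curve $C$. Proposition \ref{prop-vanish}(1) and $\chi(\OO_C)=1$ give $H^0(\OO_C)=\C$. By the sequence $0\to Q^\vee\to\OO_X^{7}\to U^\vee\to0$, a section of $Q^\vee|_C$ is then a vector $\lambda\in\C^7$ whose image in $H^0(U^\vee)$ vanishes on $C$. This image lies in $\Hom(U,I_C)=0$, so $\lambda\in H^0(Q^\vee)=0$. Pushing the resolution forward from $C\times X$ to $X$, we get an exact sequence
\[
0\lra H^0(E|_C)\otimes E\lra H^0(U|_C)\otimes K\lra H^0(Q^\vee|_C)\otimes U=0.
\]
As $\Hom(K,E)=0$, it follows that $H^0(E|_C)=H^0(U|_C)=0$. By Riemann--Roch, the spaces $H^1(E|_C)$, $H^1(U|_C)$ and $H^1(Q^\vee|_C)$ have dimensions $d-2$, $d-3$ and $d-4$.

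Returning to the family, we conclude that
\[
\mc W_T\coloneqq R^1\pi_*e^*E,\qquad\mc V_T\coloneqq R^1\pi_*e^*U,\qquad\mc V_T'\coloneqq R^1\pi_*e^*Q^\vee
\]
are locally free of the stated ranks and commute with base change. The corresponding sheaves $R^0\pi_*$ vanish, and $R\pi_*\OO_{\mc C}=\OO_T$. Push the resolution forward to $T\times X$. The resulting spectral sequence converges to $\OO_{\mc C}$, placed in degree $0$, and its first page is
\[
\begin{array}{c|cccc}
1&\mc W_T\boxtimes E&\mc V_T\boxtimes K&\mc V_T'\boxtimes U&0\\
0&0&0&0&\OO_{T\times X}\\ \hline
&-3&-2&-1&0
\end{array}
\]
The top row is the complex \eqref{eq-monad}. The edge map $\OO_{T\times X}\to\OO_{\mc C}$ is the restriction map, so it is surjective with kernel $I_{\mc C}$. Hence the top row is exact at both ends, and the differential $d_2$ maps its middle cohomology isomorphically onto $I_{\mc C}$.
\end{proof}

The two differentials in \eqref{eq-monad} correspond to morphisms $\alpha\colon\mc W_T\to\mc V_T\otimes A$ and $\beta\colon\mc V_T\to\mc V_T'\otimes B^\vee$ with $L_\beta\circ\alpha=0$. For a single curve $C$, we write $W,V,V'$ for the three vector spaces, and call $\beta$ \emph{the Kronecker representation of $C$}.

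\subsection{Smooth rational curves}
We obtain smooth rational curves by the standard device of attaching a line and smoothing.

\begin{lemma}\label{lem-exist}
For $2\le k\le6$, a general point of $X$ lies on a smooth rational curve of degree $k$.
\end{lemma}

\begin{proof}
The case $k=2$ is part of Proposition \ref{prop-lines}. Let $k\ge3$. By induction, a very general point $x\in X$ lies on a smooth rational curve $C$ of degree $k-1$. The bundle $T_X|_C$ is globally generated by \cite[II.3.11]{Kol96}.

The lines on $X$ sweep out an ample divisor, so some line $\ell$ meets $C$. Since $\bH_1(X)$ is a smooth curve, $h^0(N_{\ell/X})=1=\chi(N_{\ell/X})$, and therefore $H^1(T_X|_\ell)=0$. Put $Y=C\cup\ell$. Proposition \ref{prop-vanish}(1) gives $\chi(\OO_Y)=1$, so $C\cap\ell$ is one reduced point $p$, which is a node of $Y$. The sequence
\[
0\lra T_X|_C(-p)\lra T_X|_Y\lra T_X|_\ell\lra0
\]
shows that $H^1(T_X|_Y)=0$. By \cite[II.1.7]{Kol96}, the embedding $Y\subset X$ extends, after an \'etale base change, to a one-parameter smoothing of $Y$. The nearby maps $\PP^1\to X$ are again embeddings of degree $k$.

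Thus $x$ lies in the closure of the union of all smooth rational curves of degree $k$. This union is dense and constructible, so it contains a dense open set.
\end{proof}

\subsection{Comparison with the parameter space}

\begin{proposition}\label{prop-criterion}
Assume that
\begin{enumerate}
\item[(a)] the Kronecker representation of every $[C]\in\bH_d(X)$ is stable, and
\item[(b)] $G_d$ is integral of dimension $d$.
\end{enumerate}
Then $\bH_d(X)\cong G_d$, and a general point of $\bH_d(X)$ is a smooth rational curve.
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop-monad} to the universal curve. By (a), $\beta$ defines a morphism $\bH_d(X)\to N_d$. At each point the linear map $\alpha$ is injective, because $\alpha_X$ is. So the image of $\alpha$ is a subbundle of rank $d-2$ killed by $L_\beta$, and we obtain a morphism
\[
\Phi_d\colon\bH_d(X)\lra G_d.
\]

We claim that $\Phi_d$ is a closed immersion. As it is proper, it suffices to check that it is injective on $T$-points, where $T=\Spec R$ and $R$ is $\C$ or $\C[\epsilon]/(\epsilon^2)$. Two families $\mc C_1,\mc C_2$ with the same image have isomorphic complexes \eqref{eq-monad}, so $I_{\mc C_1}\cong I_{\mc C_2}$. Away from $\mc C_1\cup\mc C_2$, this isomorphism is multiplication by an invertible function $u$. Sections of $\OO_{T\times X}=R\otimes\OO_X$ extend uniquely across subsets of codimension two. Hence $u\in R^\times$ and $I_{\mc C_2}=uI_{\mc C_1}=I_{\mc C_1}$, proving the claim.

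By Lemma \ref{lem-exist}, $\bH_d(X)$ contains a smooth rational curve $C$. Then
\[
\dim_{[C]}\bH_d(X)\ge h^0(N_{C/X})-h^1(N_{C/X})=d
\]
by \cite[Section I.2]{Kol96}. By (b), the only closed subscheme of $G_d$ of dimension at least $d$ is $G_d$ itself. So $\Phi_d$ is an isomorphism. The smooth rational curves form a nonempty open subset, which is therefore dense.
\end{proof}

\section{The degree-four case}\label{sec-4}

\begin{proposition}\label{prop-4}
$\bH_4(X)\cong\Gr(2,A)$.
\end{proposition}

\begin{proof}
Here $V=\C$ and $V'=0$. Stability is automatic and $G_4=\Gr(2,A)$, so Proposition \ref{prop-criterion} applies.
\end{proof}

\section{The degree-five case}\label{sec-5}

The following lemma also serves in degree six.

\begin{lemma}\label{lem-inj}
For $d=5,6$, the Kronecker representation $\beta$ of any $[C]\in\bH_d(X)$ is injective.
\end{lemma}

\begin{proof}
The monad gives an exact sequence $0\to W\otimes E\to\ker\beta_X\to I_C\to0$. We have $\Hom(K,E)=0$, and $\Hom(K,I_C)=0$ by Proposition \ref{prop-vanish}(3). Hence $\ker\beta=\Hom(K,\ker\beta_X)=0$.
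\end{proof}

\begin{proposition}\label{prop-5}
The sheaf $\mc R_5\coloneqq\ker\mc L$ is a vector bundle of rank $4$ on $N_5\cong\bH_2(X)\cong\PP^2$, and $\bH_5(X)\cong\Gr_{N_5}(3,\mc R_5)$.
\end{proposition}

\begin{proof}
At a point $\Lambda\in N_5=\Gr(2,B^\vee)$, the morphism $\mc L$ is the restriction of $\mu$ to $A\otimes\Lambda$. The line $\PP(\Lambda)$ is not contained in $\Delta_X$, so $q_b$ is invertible for some $b\in\Lambda$. Thus $\mc L$ is surjective, $\mc R_5$ is locally free of rank $8-4=4$, and $G_5=\Gr_{N_5}(3,\mc R_5)$. This is a $\PP^3$-bundle over $\PP^2$, which gives (b) in Proposition \ref{prop-criterion}. Condition (a) is Lemma \ref{lem-inj}.
\end{proof}

\section{The degree-six case}\label{sec-6}

\subsection{Stability of the Kronecker representation}

\begin{lemma}\label{lem-stable}
The Kronecker representation $\beta$ of any $[C]\in\bH_6(X)$ is stable.
\end{lemma}

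\begin{proof}
By Lemma \ref{lem-inj}, only \eqref{eq-stable} remains to be checked. Suppose that $(\varphi\otimes1)\circ\beta=\psi\otimes b$ with $0\ne\varphi\in V'^\vee$, $\psi\in V^\vee$ and $b\in B^\vee$. Then
\[
(\varphi\otimes\id_U)\circ\beta_X=b\circ(\psi\otimes\id_K).
\]
The left side is surjective. So $\psi\ne0$ and $b\colon K\to U$ is surjective, whence $q_b$ is invertible by Proposition \ref{prop-lines}. From $\beta_X\circ\alpha_X=0$ we get $q_b\circ(\psi\otimes\id_A)\circ\alpha=0$, and hence $(\psi\otimes\id_A)\circ\alpha=0$. Therefore $\psi\otimes\id_K$ descends to a nonzero morphism $\coker\alpha_X\to K$. But there is an exact sequence
\[
0\lra I_C\lra\coker\alpha_X\lra V'\otimes U\lra0,
\]
with $\Hom(I_C,K)=H^0(K)=0$ and $\Hom(U,K)=0$. This is a contradiction.
\end{proof}

\subsection{The center of the blow-up}
On $N$, the source and target of $\mc L$ have ranks $12$ and $8$. As in \cite{CL26}, set $\Gamma_X\coloneqq D_7(\mc L)\subset N$.

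\begin{proposition}\label{prop-center}
The morphism $\mc L$ has rank at least $7$ everywhere, and $\Gamma_X\cong\Delta_X$ as schemes.
\end{proposition}

\begin{proof}
Let $Y\subset\PP_N(\mc V'^\vee\otimes A)$ be the scheme of lines killed by $\mc L^\vee$. Because the forms $q_b$ are symmetric, $Y$ parametrizes pairs $([\beta],[\eta])$, where $\eta\colon V'\to A$ is nonzero and
\begin{equation}\label{eq-eta}
\mu\circ(\eta\otimes1)\circ\beta=0.
\end{equation}
We compare $Y$ with three incidence schemes, each with the scheme structure given by its equations. Below $P\in\Gr(2,A)$, $[a]\in\PP(A)$ and $[b]\in\PP(B^\vee)$:
\begin{align*}
Y_1&\coloneqq\{(P,V)\mid V\in\Gr(3,P\otimes B^\vee),\ \mu(V)=0\},\\
Y_2&\coloneqq\{(P,[a])\mid q_b(P,a)=0\text{ for all }b\},\\
Y_3&\coloneqq\{([a],[b])\mid q_b(a)=0\}.
\end{align*}

At a point of $Y$ the map $\eta$ is injective. Otherwise $\eta=\varphi\otimes a$, and by \eqref{eq-stable} and \eqref{eq-eta} the kernel of $\mu|_{a\otimes B^\vee}$ has dimension at least two, contrary to Lemma \ref{lem-net}. The map $\beta$ is injective by stability. So in any family, after a twist by a line bundle, $\eta$ and $\beta$ are inclusions of subbundles. Taking $P=\eta(V')$ and the image of $V$ in $P\otimes B^\vee$ thus defines a morphism $Y\to Y_1$.

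Conversely, let $(P,V)\in Y_1$. For $0\ne a\in P$, Lemma \ref{lem-net} gives $\dim\bigl(V\cap(a\otimes B^\vee)\bigr)\le1$. This is condition \eqref{eq-stable} for the inclusion $V\subset P\otimes B^\vee$. So the tautological inclusions on $Y_1$ form a family of stable representations, and together with $\eta\colon P\hookrightarrow A$ they define an inverse morphism. Hence $Y\cong Y_1$.

Now apply Lemma \ref{lem-det} to the three families of maps in Lemma \ref{lem-net}.
\begin{itemize}
\item On $\Gr(2,A)$, take $\mu|_{P\otimes B^\vee}$ and its transpose, with $r=3$. This gives $Y_1\cong Y_2$.
\item On $\PP(A)$, take $\mu|_{a\otimes B^\vee}$ and its transpose, with $r=2$. This gives $Y_3\cong Y_2$.
\item On $\PP(B^\vee)$, take $q_b$, with $r=3$. This gives $Y_3\cong\Delta_X$.
\end{itemize}
Therefore $Y\cong\Delta_X$ is a smooth curve of genus three. The fibers of $Y\to N$ are the projective spaces $\PP(\ker L_\beta^\vee)$, so each is empty or a point. Hence $\rk L_\beta\ge7$ for all $[\beta]\in N$. Lemma \ref{lem-det}, applied to $\mc L^\vee$ with $r=7$, then gives $Y\cong\Gamma_X$.
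\end{proof}

\subsection{The Hilbert scheme of sextics}

\begin{proposition}\label{prop-6}
$\bH_6(X)\cong G_6\cong\Bl_{\Gamma_X}N$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-center}, locally on $N$ we can write $\mc L=\id_{\OO^7}\oplus f$, where $f=(f_1,\dots,f_5)\colon\OO^5\to\OO$ and the $f_i$ generate the ideal of $\Gamma_X$. A rank-four subbundle killed by $\mc L$ lies in $\OO^5$, so it is the kernel of a row $(y_1:\dots:y_5)\in\PP^4$. It is killed by $f$ exactly when
\[
f_iy_j=f_jy_i\quad\text{for all }i,j.
\]
Since $\Gamma_X$ is smooth of codimension five, the $f_i$ form a regular sequence at each of its points. Hence these equations define the blow-up of $\Gamma_X$. The local identifications agree over $N\setminus\Gamma_X$, so they glue to an isomorphism $G_6\cong\Bl_{\Gamma_X}N$.

In particular, $G_6$ is integral of dimension six. By Lemma \ref{lem-stable}, Proposition \ref{prop-criterion} applies.
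\end{proof}

This completes the proof of Theorem \ref{thm-main}.

\begin{remark}
Since $\Phi_d$ is surjective, every point of $G_d$ defines a monad for the ideal sheaf of a curve. Thus $\Phi_d$ is the inverse of the morphism $\Psi_d$ of \cite{CL26}. In particular, $\beta_X$ is surjective for every $[\beta]\in N$. This statement, \cite[Proposition 5.1]{CL26}, is a step in the original proof and a consequence of the present one.
\end{remark}

\end{document}
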